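\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Irrationality in short intervals of odd integers of a $q$-analogue of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\emph{2020 Mathematics Subject Classification}: Primary 11J72; Secondary 11J82, 33E05.}

\bigskip
\noindent{\small{\bf R\'esum\'e.} Soit $q$ alg\'ebrique avec $0<|q|<1$. Tout intervalle $]s,s+C\sqrt s]$ contient un entier impair $j$ tel que $\zeta_q(j)=\sum_{m\ge1}m^{j-1}q^m/(1-q^m)$ soit irrationnel. Plus g\'en\'eralement, nous minorons la dimension de l'espace engendr\'e par les valeurs de $\zeta_q$ aux entiers impairs d'un intervalle quelconque.}

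\medskip
\noindent{\small{\bf Abstract.} Let $q$ be algebraic with $0<|q|<1$, and let $\zeta_q(s)=\sum_{m\ge1}m^{s-1}q^m/(1-q^m)$. For $1/q\in\Z$, Jouhet and Mosaki bounded from below, by a quantity of order $\sqrt A$, the dimension over $\Q$ of the space spanned by $1$ and the $\zeta_q(s)$ with $s$ odd and $1<s<A$. We localize this theorem: the odd $s$ with $A-w<s<A$ already give dimension at least $c\min(w^2/A,\,w/A^{1/3})$. In particular every interval $(s,s+C\sqrt s]$ contains an odd $j$ for which $\zeta_q(j)$ is irrational. The result comes with a Diophantine measure whose exponent is optimal up to a constant factor.}

\section{Introduction}

By Euler and Lindemann, the values of the Riemann zeta function at even positive integers are transcendental. At odd integers, Ap\'ery \cite{Ap} settled the irrationality of $\zeta(3)$, and a proof for $\zeta(5)$ has recently been posted by Fauzan (see \cite{FLSZ}). Most other results concern many values at once. Ball and Rivoal \cite{BR} showed that $1,\zeta(3),\dots,\zeta(A-1)$ span a space of dimension $\gg\log A$. Fischler \cite{Fi2} raised this to $\gg\sqrt{A/\log A}$, using Siegel's lemma instead of an explicit series. One may also ask \emph{where} the irrational values lie; see \cite{Ri,Zu,Fi1} for results of this kind.

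\medskip
We study the latter question for the $q$-analogue
$$\zeta_q(s)=\sum_{m\ge1}m^{s-1}\frac{q^m}{1-q^m}\qquad(0<|q|<1),$$
which satisfies $(1-q)^s\zeta_q(s)\to(s-1)!\,\zeta(s)$ as $q\to1^-$ when $s\ge2$. Its even values are essentially Eisenstein series, and Nesterenko's theorem \cite{Ne} shows that they are transcendental for algebraic $q$.

\medskip
For the odd values, suppose that $1/q\in\Z\setminus\{-1,1\}$. Then $\zeta_q(1)$ is irrational \cite{Bo}, and Krattenthaler, Rivoal and Zudilin \cite{KRZ} proved that, for even $A\to\infty$,
\begin{equation}\label{known}
\dim_\Q\bigl(\Q+\Q\zeta_q(3)+\dots+\Q\zeta_q(A-1)\bigr)\ge\frac{\pi+o(1)}{2\sqrt{\pi^2+12}}\sqrt A .
\end{equation}
Jouhet and Mosaki \cite{JM} sharpened the explicit form of \eqref{known} for each $A$, and deduced that one of $\zeta_q(3),\zeta_q(5),\zeta_q(7),\zeta_q(9)$ is irrational. Further numerical refinements are due to Fischler and Zudilin \cite{FZ}. These bounds say little about location. The values up to $s$ may account for about $s/2$ dimensions, so \eqref{known} only places the next irrational value in an interval of length $O(s^2)$.

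\medskip
Our aim is to replace the initial segment in \eqref{known} by an arbitrary interval. Throughout, $q$ is an algebraic number with $0<|q|<1$. In the four statements below, $c$ and $C$ are positive and effectively computable. They depend only on $q$, and are absolute when $1/q\in\Z$.

\begin{theo}\label{main}
For all integers $1\le w<A$,
\begin{equation}\label{new}
\dim_\Q\Bigl(\Q+\sum_{\substack{A-w<s<A\\ s\ \mathrm{odd}}}\Q\,\zeta_q(s)\Bigr)\ge c\,\min\Bigl(\frac{w^2}{A},\ \frac{w}{A^{1/3}}\Bigr).
\end{equation}
\end{theo}

Thus the lower bound in \eqref{known} is already attained by the last $O(A^{5/6})$ values, while those with $A/2<s<A$ give dimension $\gg A^{2/3}$. At the other end of the range, the length $O(s^2)$ above drops to $O(\sqrt s)$.

\begin{coro}\label{cor}
For every integer $s\ge1$ there is an odd $j\in(s,s+C\sqrt s]$ such that $\zeta_q(j)$ is irrational. More generally, given any integers $s_k\ge k^3$ $(k\ge1)$, there are odd $j_k\in(s_k,s_k+C\sqrt{ks_k}]$ such that $1,\zeta_q(j_1),\zeta_q(j_2),\dots$ are linearly independent over $\Q$.
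\end{coro}

We know of no published result for $\zeta_q$ that gives intervals of length $o(s)$. Theorem~\ref{main} will be obtained in the following quantitative form.

\begin{theo}\label{measure}
Let $\delta,w,A$ be positive integers with
\begin{equation}\label{range}
C\max\bigl(\sqrt{A\delta},\,A^{1/3}\delta\bigr)\le w<A,
\end{equation}
and let $H$ be large enough in terms of $q,A,\delta$. For all $\xi_1,\dots,\xi_\delta\in\C$ and all integers $p_{s,l}$ with $|p_{s,l}|\le H$,
$$\max_{\substack{A-w<s<A\\ s\ \mathrm{odd}}}\Bigl|\zeta_q(s)-\sum_{l=1}^\delta p_{s,l}\,\xi_l\Bigr|\ge H^{-C\delta}.$$
\end{theo}

The exponent has the right order: for real $q$ and integer $H$, expansions in base $H$ give an error at most $H^{1-\delta}$.

Our last theorem says that a linear relation among odd values, if one exists, cannot survive many shifts of the argument.

\begin{theo}\label{shifts}
Let $\gamma_s$, for odd $s$ with $1\le s\le A$, be rational numbers, not all zero. Then $\sum_s\gamma_s\zeta_q(s+2j)$ is irrational for some integer $j$ with $0\le j\le CA^{2/3}$.
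\end{theo}

We now outline the proof. Define a linear form $\Lambda$ on $\C[z]$ by
$$\Lambda(z^a)=2\zeta_q(a+1)\quad(a\text{ even}),\qquad\Lambda(z^a)=0\quad(a\text{ odd}).$$
Put $c_0=10^{10}\kappa^5$, where $\kappa=\kappa(q)$ is defined in Section~2; one can take $\kappa=2$ when $1/q\in\Z$. All the results above follow from one statement.

\begin{prop}\label{central}
Let $\Pi\in\Z[z]$ have degree $b$. Let $\delta,E,t,k$ be positive integers with $k\ge2$, $E\le t\le b$ and
\begin{equation}\label{hyp}
\delta Et\le bk^2,\qquad c_0bk^2\le t^2,\qquad c_0b^2k^3\le Et^3 .
\end{equation}
Let $\cV$ be the $\Z$-module generated by the polynomials $z^a\Pi^{(e)}(z)$ with $0\le a\le2t-2$ and $0\le e<E$. The following holds for all sufficiently large $H$. If $\xi_1,\dots,\xi_\delta\in\C$, and if $\Lambda_1,\dots,\Lambda_\delta:\cV\to\Z$ are linear maps bounded by $H$ on these generators, then
$$\varepsilon:=\max_{a,e}\Bigl|\Bigl(\Lambda-\sum_{l=1}^\delta\xi_l\Lambda_l\Bigr)\bigl(z^a\Pi^{(e)}\bigr)\Bigr|\ge H^{-2t^2/(bk)} .$$
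\end{prop}

Write $\theta=x\,d/dx$. We apply a differential operator $\cL_0=\sum_ix^iP_i(\theta)$, with every $P_i$ divisible by $\Pi$, to the series
\begin{equation}\label{phi}
\phi(x)=\sum_{m\ne0}\frac{q^{|m|}}{1-q^{|m|}}\,x^m .
\end{equation}
The choice $\Pi=z^b$ removes the values of small argument, as differentiation of the summand does in \cite{Ri,Zu}. As in \cite{Fi2}, the coefficients come from Siegel's lemma. They are chosen so that $\cL_0\phi$ has no pole in a wide annulus and, when $\varepsilon=0$, has many zeros there. The function is then very small near the unit circle. Instead of invoking a linear independence criterion, we contradict this by a direct lower bound.

Cancelling the poles is expensive, because their order exceeds $b$. However, the same equations also cancel the poles for the operators $\cL_e=\sum_ix^iP_i^{(e)}(\theta)$. Using $E$ of these operators together is what shortens the intervals from $A^{2/3}$ to $A^{1/2}$.

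\begin{rem}
One expects $1$ and all the odd values to be linearly independent. We fall short of this, and we do not prove that any individual value is irrational. The second condition in \eqref{hyp} prevents our argument from reaching intervals of length $o(\sqrt A)$. Our constants are large, so the numerical results of \cite{JM,FZ} for small $A$ are not superseded.
\end{rem}

Section~2 fixes the notation. Section~3 constructs the functions $\cL_e\phi$ and bounds them from above. Section~4 states the lower bound, deduces the theorems from it, and then proves it by interpolation with elliptic functions.

\section{Notation}

Put $Q=|1/q|>1$. For a polynomial or Laurent polynomial $P$, let $\|P\|$ be the sum of the moduli of its coefficients. Fix $\kappa\ge d=[\Q(q):\Q]$ such that, for every integer $D\ge0$:
\begin{itemize}
\item some injective $\Q$-linear map $\Q(q)\to\Q^d$ sends each $q^j$ with $|j|\le D$ to an integer vector whose entries are bounded by $Q^{\kappa D}$;
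\item if $P\in\Z[T,1/T]$ has exponents in $[-D,D]$ and $P(q)\ne0$, then
\begin{equation}\label{liouville}
|P(q)|\ge\|P\|^{-\kappa}Q^{-\kappa D}.
\end{equation}
\end{itemize}
Such a $\kappa$ exists. Let $\Delta_0$ be a common denominator of the matrices of multiplication by $q$ and $1/q$ in the basis $1,q,\dots,q^{d-1}$. For the first property, multiply the coordinates by $\Delta_0^D$. For the second, take the norm of the algebraic integer $\Delta_0^DP(q)$. When $1/q\in\Z$, multiplication by $q^{-D}$ shows that $\kappa=2$ works.

\medskip
We use \emph{Siegel's lemma} in the following form. Consider $R\le U/2$ linear forms in $U$ variables, the $r$-th having integer coefficients bounded by $a_r\ge1$. They have a common nonzero integer zero with entries bounded by
\begin{equation}\label{siegel}
\prod_{r=1}^R(Ua_r)^{2/U}.
\end{equation}
Indeed, let $X$ be the integer part of \eqref{siegel}. On $\{0,\dots,X\}^U$ the forms take at most $(X+1)^R\prod_r(Ua_r)<(X+1)^U$ tuples of values.

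\medskip
The data $q,\Pi,\delta,E,t,k$ are fixed, and an integer $N$ tends to infinity with $H$. The symbols $O$, $o$, $\ll$ may depend on these data. They are uniform in the $\xi_l$, the $\Lambda_l$ and the operator constructed below. We write $\ii=\sqrt{-1}$.

\section{An auxiliary function}

Keep the hypotheses of Proposition~\ref{central}. Let $N$ be the least positive even integer such that
\begin{equation}\label{N}
H\le Q^{bk^2N^2/t},
\end{equation}
and set
$$K=kN,\qquad M=tN,\qquad I=\Bigl\lceil\frac{10\kappa bk^2N}{t}\Bigr\rceil,\qquad h=\frac{21\kappa^2bK^2}{t}.$$
For large $N$, these definitions and the second condition in \eqref{hyp} give
\begin{equation}\label{sizes}
H\le Q^{NI},\qquad h\le2\kappa KI,\qquad\kappa^2I\le10^{-8}M .
\end{equation}
For integers $c_{i,u}$ ($0\le i\le I$, $0\le u<t$), define
$$P_i(z)=\Pi(z)\sum_{u<t}c_{i,u}z^u,\qquad\cL_e=\sum_{i=0}^Ix^iP_i^{(e)}(\theta),\qquad\Psi_e=\cL_e\phi\qquad(0\le e<E),$$
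and, for $n\in\Z$,
$$W_n(z)=\sum_{i=0}^Iq^{-in}P_i(z-i).$$
Each $W_n$ has degree less than $2b$. In this section we compute the derivatives of $\Psi_e$ at the points $q^j$ (Lemma~\ref{forms}), choose the $c_{i,u}$ (Lemma~\ref{choice}), and bound $\Psi_e$ (Lemma~\ref{upper}).

\subsection{Linear combinations of the $\zeta_q(2j+1)$}

By \eqref{phi}, $(P(\theta)\phi)(1)=\Lambda(P)$ for every polynomial $P$. With $\psi(x)=1/(1-x)$, we have
$$\phi(x)=\sum_{n\ge1}\bigl(\psi(q^nx)-1-\psi(q^{-n}x)\bigr).$$
This continues $\phi$ meromorphically to $\C^*$. It also gives $\phi(x)-\phi(x/q)=1-\psi(x)-\psi(x/q)$. Hence, for $j\ge0$,
\begin{equation}\label{feq}
\phi(x)=\phi(q^{-j}x)+\rho_j(x),\qquad\rho_j(x)=\sum_{n=0}^{j-1}\bigl(1-\psi(q^{-n}x)-\psi(q^{-n-1}x)\bigr).
\end{equation}

\begin{lem}\label{forms}
{\rm(i)} If $W_n=0$, then for every $e$
\begin{equation}\label{poly}
\cL_e\bigl[\psi(q^nx)\bigr]=\sum_{0\le i\le m<I}q^{n(m-i)}P_i^{(e)}(m-i)\,x^m .
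\end{equation}
{\rm(ii)} If $W_n=0$ for all $|n|\le K$, then $\Psi_e$ is holomorphic for $Q^{-K-1}<|x|<Q^{K+1}$. Moreover, for $0\le a<t$ and $0\le j<N$,
\begin{equation}\label{jets}
(\theta^a\Psi_e)(q^j)=\sum_{i=0}^Iq^{ij}\Lambda\bigl((z+i)^aP_i^{(e)}(z)\bigr)+r_{a,e,j}.
\end{equation}
Here $r_{a,e,j}$ is a linear form in the $c_{i,u}$. Its coefficients are values at $q$ of integer polynomials of degree at most $NI$ and norm $N^{O(1)}$.
\end{lem}

\begin{proof}
Expand $\psi(q^nx)$ at $0$. The coefficient of $x^m$ on the left of \eqref{poly} is the stated one if $m<I$, and is $q^{nm}W_n^{(e)}(m)=0$ if $m\ge I$. This proves (i), and with it the holomorphy in (ii).

Next apply $\theta^a\cL_e=\sum_ix^i(\theta+i)^aP_i^{(e)}(\theta)$ to \eqref{feq} and put $x=q^j$. This gives \eqref{jets} with $r_{a,e,j}=(\theta^a\cL_e\rho_j)(q^j)$, which we compute by \eqref{poly}. The powers of $q$ that occur are $q^{ij}$ and $q^{jm-n(m-i)}$, with $0\le n\le j$ and $0\le i\le m<I$ in the latter. Their exponents lie in $[0,NI]$.
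\end{proof}

By Leibniz's rule, $(z+i)^aP_i^{(e)}$ is a combination of the generators of $\cV$. The coefficients are linear forms in the $c_{i,u}$ with integer coefficients of size $N^{O(1)}$.

\subsection{Arithmetic choice of the coefficients}

\begin{lem}\label{choice}
For large $N$ there are integers $c_{i,u}$, not all zero, with $|c_{i,u}|\le Q^h$, such that $W_n=0$ for $|n|\le K$ and
\begin{equation}\label{smalljets}
|(\theta^a\Psi_e)(q^j)|\le\varepsilon\,Q^{h+o(N^2)}\qquad(0\le a<t,\ 0\le e<E,\ 0\le j<N).
\end{equation}
\end{lem}

\begin{proof}
We impose two groups of linear equations over $\Q(q)$.

The first group says that $W_n=0$ for $|n|\le K$. It has at most $2b(2K+1)\le6bK\le3bk^2N$ equations. By Section~2, each is equivalent to at most $\kappa$ equations with integer coefficients bounded by $Q^{\kappa KI}N^{O(1)}$.

The second group says that, for all $a,e,j$ as in \eqref{smalljets},
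$$r_{a,e,j}=0\qquad\text{and}\qquad\sum_{i=0}^Iq^{ij}\Lambda_l\bigl((z+i)^aP_i^{(e)}\bigr)=0\quad(1\le l\le\delta).$$
It has $(\delta+1)EtN\le2bk^2N$ equations. Since $H\le Q^{NI}$, each is equivalent to at most $\kappa$ equations with integer coefficients bounded by $Q^{2\kappa NI}N^{O(1)}$.

There are thus at most $5\kappa bk^2N$ integer equations in $t(I+1)\ge10\kappa bk^2N$ unknowns. The logarithm to base $Q$ of \eqref{siegel} is at most
$$\frac{2}{tI}\bigl(6\kappa^2bK^2I+4\kappa^2bk^2N^2I\bigr)+O(\log N)=\frac{20\kappa^2bK^2}{t}+O(\log N)\le h.$$
For the resulting solution, \eqref{jets} becomes
$$(\theta^a\Psi_e)(q^j)=\sum_iq^{ij}\Bigl(\Lambda-\sum_l\xi_l\Lambda_l\Bigr)\bigl((z+i)^aP_i^{(e)}\bigr),$$
and \eqref{smalljets} follows.
\end{proof}

We fix such a solution from now on.

\subsection{Asymptotic estimates}

Write $\Psi_e(x)=\sum_{m\in\Z}\beta_e(m)x^m$ in its annulus of holomorphy. By \eqref{phi},
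$$\beta_e(m)=\sum_{i\ne m}P_i^{(e)}(m-i)\sum_{n\ge1}q^{n|m-i|}.$$
In particular $|\beta_e(m)|\le Q^hN^{O(1)}$ for $0\le m\le I$. Outside this range,
\begin{equation}\label{laurent}
\beta_e(m)=\sum_{n>K}W_n^{(e)}(m)\,q^{nm}\ \ (m>I),\qquad\beta_e(m)=\sum_{n>K}W_{-n}^{(e)}(m)\,q^{-nm}\ \ (m<0).
\end{equation}
So, for every $m$,
$$|\beta_e(m)|\le(N+|m|)^{O(1)}\,Q^{h-(K+1)\operatorname{dist}(m,[0,I])}.$$
Summing over $m$ gives
\begin{equation}\label{boundary}
|\Psi_e(x)|\le Q^{h+KI+o(N^2)}\qquad(Q^{-K}\le|x|\le Q^K).
\end{equation}

\begin{lem}\label{upper}
For large $N$ and every $e<E$,
$$\max_{|x|=Q}|\Psi_e(x)|\le Q^{-KM/5}+\varepsilon\,Q^{2KM/3}.$$
\end{lem}

\begin{proof}
Let $G(y)=y^{-M/2}\prod_{j=0}^{N-1}(y-q^j)^t$, and let $\Gamma$ be the oriented boundary of the annulus in \eqref{boundary}. For $|x|=Q$ we have $|G(x)|\le Q^{O(N)}$ and
$$\frac{\Psi_e(x)}{G(x)}=\frac1{2\pi\ii}\int_\Gamma\frac{\Psi_e(y)\,dy}{G(y)(y-x)}-\sum_{j=0}^{N-1}\operatorname*{Res}_{y=q^j}\frac{\Psi_e(y)}{G(y)(y-x)}.$$

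On $|y|=Q^K$ we have $|G(y)|\ge Q^{KM/2-O(N)}$. On $|y|=Q^{-K}$ we have
$$|G(y)|\ge Q^{KM/2-MN/2-O(N)}\ge Q^{KM/4-O(N)},$$
because $K\ge2N$. By \eqref{boundary}, the integral is at most $Q^{-KM/4+h+KI+o(N^2)}$ in modulus.

In the residue at $q^j$ we may replace $\Psi_e$ by its Taylor polynomial of degree $t-1$ in $y/q^j-1$. By \eqref{smalljets}, its coefficients are at most $\varepsilon Q^{h+o(N^2)}$. Integrate over $|y-q^j|=\varrho Q^{-j}$, where $\varrho=(1-1/Q)/2$. On this circle $|y-x|\ge\varrho$, $|y|\le2$, and $|y-q^{j'}|\ge\varrho Q^{-N}$ for all $0\le j'<N$. Hence $|G(y)|\ge Q^{-MN-O(N)}$ there, and the residues contribute at most $\varepsilon Q^{KM/2+h+o(N^2)}$.

Finally $h+KI\le KM/100$ by \eqref{sizes}, and the lemma follows.
\end{proof}

\section{Proof of the theorems}

\subsection{The lower bound}

The counterpart of Lemma~\ref{upper} is the following estimate. Its proof does not use \eqref{smalljets}.

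\begin{theo}\label{lower}
For large $N$ there are $e<E$ and $m>0$ with $|\beta_e(m)|\ge Q^{-KM/6}$.
\end{theo}

We first show that it implies the statements of the introduction.

\begin{proof}[Proof of Proposition~\ref{central}]
Cauchy's inequality, Lemma~\ref{upper} and Theorem~\ref{lower} give
$$Q^{-KM/6}\le Q^{-KM/5}+\varepsilon Q^{2KM/3}.$$
Hence $\varepsilon\ge Q^{-KM}$ for large $N$. Since $N$ is minimal in \eqref{N}, we have $KM=ktN^2\sim(t^2/(bk))\log_QH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{measure}]
Let $c_1=12c_0$, $C=9c_1^2$ and $\mu=\max(\sqrt{A\delta},A^{1/3}\delta)$. Take
$$t=\lceil c_1\mu\rceil,\quad b=A-2t,\quad\Pi=z^b,\quad k=1+\Bigl\lceil\sqrt{2\delta t/A}\Bigr\rceil,\quad E=\Bigl\lfloor\frac{bk^2}{\delta t}\Bigr\rfloor .$$
By \eqref{range}, $4t\le w<A$, so $b\ge A/2\ge t$. Thus $bk^2\ge\delta t$, which gives $E\ge1$ and $E\ge bk^2/(2\delta t)$.

We have $A\delta\le(t/c_1)^2$, $A\delta^3\le(t/c_1)^3$ and $\delta\le t/c_1$. Therefore
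$$Ak^2\le8A+4\delta t\le\frac{12t^2}{c_1},\qquad Ak\delta\le2A\delta+\sqrt{2A\delta^3t}\le\frac{4t^2}{c_1}.$$
The first inequality gives $c_0bk^2\le t^2$ and $E\le t$. The second gives $Et^3\ge bk^2t^2/(2\delta)\ge c_0b^2k^3$. So Proposition~\ref{central} applies.

Each generator of $\cV$ is a monomial $z^{s-1}$ with $A-3t<s<A$, multiplied by a positive integer at most $b!$. Define $\Lambda_l(z^{s-1})=2p_{s,l}$ for odd $s$ and $\Lambda_l(z^{s-1})=0$ for even $s$. Then the $\Lambda_l$ are bounded by $2b!H$ on the generators, and $\varepsilon$ is at most $2b!$ times the maximum in the theorem.

It remains to check that $2t^2/(bk)\le4t^2/(Ak)\le8c_1^2\delta$. Note that $t\le2c_1\mu$. If $\mu=\sqrt{A\delta}$, the bound follows from $k\ge2$. If $\mu=A^{1/3}\delta$, it follows from $k\ge\sqrt{2\delta t/A}$. As $C=9c_1^2$, the factors $2b!$ are absorbed when $H$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
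Let $\delta$ be the dimension in \eqref{new}. The values concerned are integer combinations of $\delta$ fixed complex numbers. By Theorem~\ref{measure}, \eqref{range} must fail for this $\delta$. This gives \eqref{new}, with strict inequality, for $c=C^{-2}$.

Now let $s\ge k^3$, $w=\lceil2C^2\sqrt{ks}\rceil$ and $A=s+w$. Then $A\le(2C^2+2)s$, so $w\ge C\sqrt{Ak}\ge CA^{1/3}k$. Hence $1$ and the odd values in $(s,s+w)$ span a space of dimension greater than $k$. One of these values therefore lies outside the span of $1,\zeta_q(j_1),\dots,\zeta_q(j_{k-1})$. The corollary follows by induction on $k$, with constant $2C^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shifts}]
We may assume that the $\gamma_s$ are integers. Let $j_0=\lceil14c_0\rceil$ and $\Pi=z^{2j_0}\sum_s\gamma_sz^{s-1}$, so that $28c_0\le b\le A+2j_0$. The hypotheses of Proposition~\ref{central} hold with $\delta=E=1$, $k=2$ and $t=\lceil2c_0^{1/3}b^{2/3}\rceil$.

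If $\Lambda$ took only rational values on $\cV$, we could arrange $\varepsilon=0$. So $\Lambda(z^a\Pi)$ is irrational for some $a\le2t-2$. This $a$ is necessarily even, and we take $j=j_0+a/2$.
\end{proof}

\subsection{The first remaining pole}

An operator of small height cannot cancel many more poles than we asked for.

\begin{lem}\label{pole}
For large $N$ there is an integer $n$ with $1\le n\le7\kappa K$ and $W_n\ne0$.
\end{lem}

\begin{proof}
Suppose that $W_1=\dots=W_{n_1}=0$, where $n_1=\lfloor7\kappa K\rfloor$. Among the $t$ polynomials $\sum_ic_{i,u}x^i$, choose a maximal linearly independent family $V_1,\dots,V_r$, where $1\le r\le t$. Then
$$\cL_0=\sum_{v=1}^rV_v(x)\,\Pi_v(\theta),$$
where the $\Pi_v$ are nonzero multiples of $\Pi$ in $\Q[z]$. So $g_v=\Pi_v(\theta)\psi$ has a pole of order greater than $b$ at $x=1$. Consider
$$\Delta(x)=\det\bigl(V_v(q^{-s}x)\bigr)_{0\le s<r,\ 1\le v\le r},$$
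which satisfies $\|\Delta\|\le Q^{th+O(N)}$.

The span of the $V_v$ has a basis of monic polynomials of degrees $i_1<\dots<i_r$. The determinant expressing the $V_v$ in this basis equals the minor formed by their coefficients of $x^{i_1},\dots,x^{i_r}$, so it is a nonzero integer. The leading coefficient of $\Delta$ is this integer times the Vandermonde determinant of $q^{-i_1},\dots,q^{-i_r}$. Its modulus is at least $(1-1/Q)^{t^2}$.

Let $1\le n\le n_1-t$ and $0\le s<r$. Apply \eqref{poly} with $n+s$ in place of $n$, and replace $x$ by $q^{-s}x$. This shows that $\sum_vV_v(q^{-s}x)g_v(q^nx)$ is a polynomial. By Cramer's rule, $\Delta(x)g_1(q^nx)$ is also a polynomial. Hence $\Delta$ vanishes to order greater than $b$ at $q^{-n}$.

The Mahler measure of $\Delta$ is at most $\|\Delta\|$. Therefore
$$\tfrac12\,b\,(n_1-t)^2\le th+O(N)=21\kappa^2bK^2+O(N).$$
This is false for large $N$, since $49/2>21$.
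\end{proof}

\subsection{The key lemma}

We need to show that the sums \eqref{laurent} cannot all be much smaller than their first terms. The important feature of the next lemma is the factor $E$ in the exponent.

\begin{lem}\label{key}
Let $1\le E\le B$ and $L\ge1$ be integers. Let $f_0,f_1,\dots\in\C[z]$ have degree less than $B$, and assume that $\Sigma=\sum_{\nu\ge0}\|f_\nu\|Q^{\nu L}$ is finite. Then
$$\|f_0\|\ll\max_{\substack{0\le e<E\\ m\in\Z,\ |m|\le L}}\Bigl|\sum_{\nu\ge0}f_\nu^{(e)}(m)\,q^{\nu m}\Bigr|+Q^{-EL^2/(300B)}\,\Sigma,$$
with an implied constant depending only on $q,B,E$.
\end{lem}

The proof is given in \S4.5.

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $n_0$ be the least positive integer with $W_{n_0}\ne0$. By Lemma~\ref{pole}, $n_0\le7\kappa K$. Put
$$B=2b,\qquad L=\Bigl\lfloor\frac{M}{200\kappa}\Bigr\rfloor,\qquad f_\nu(z)=q^{3L\nu}\,W_{n_0+\nu}(3L+z).$$
By \eqref{sizes}, $L\ge I$. So for $|m|\le L$, formula \eqref{laurent} gives
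\begin{equation}\label{link}
\beta_e(3L+m)=q^{n_0(3L+m)}\sum_{\nu\ge0}f_\nu^{(e)}(m)\,q^{\nu m}.
\end{equation}

Apply \eqref{liouville} to a nonzero coefficient of $f_0$. Together with \eqref{sizes}, this gives
$$\|f_0\|\ge Q^{-\kappa h-\kappa n_0I-o(N^2)}\ge Q^{-9\kappa^2KI-o(N^2)}.$$
On the other hand,
$$\Sigma\le Q^{h+n_0I+o(N^2)}\sum_{\nu\ge0}Q^{\nu(I-2L)}\le Q^{9\kappa KI+o(N^2)}.$$

We have $KI\sim10\kappa bk^3N^2/t$ and $L\sim tN/(200\kappa)$. The third condition in \eqref{hyp} therefore gives, for large $N$,
$$\frac{EL^2}{300B}\ge\Bigl(\frac{c_0}{2.4\cdot10^8\kappa^3}-o(1)\Bigr)KI\ge40\kappa^2KI .$$
So the last term in Lemma~\ref{key} is $o(\|f_0\|)$. By that lemma and \eqref{link}, there are $e<E$ and $|m|\le L$ with
$$|\beta_e(3L+m)|\ge Q^{-4n_0L-9\kappa^2KI-o(N^2)}.$$
Finally $4n_0L\le0.14\,KM$ and $9\kappa^2KI\le0.01\,KM$, and $0.15<1/6$.
\end{proof}

\subsection{Interpolation by elliptic functions}

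The idea behind Lemma~\ref{key} is to turn a sampling inequality into an interpolation problem on a lattice. Gr\"ochenig and Lyubarskii \cite{GL} use this duality, together with elliptic functions, for Gabor frames; see also \cite{LW}. We prove directly the statement that we need.

Let $\wp$ be the Weierstrass function of the lattice $2\pi\ii\Z+(\log q)\Z$, and put $u(y)=\wp(y+\pi\ii/2)$. The point $\pi\ii/2$ has order $4$ modulo the lattice. So $u$ is holomorphic at $0$ and $u'(0)\ne0$. Also $u'^2=S(u)$ for a cubic polynomial $S$, and $S(u(0))\ne0$.

\begin{lem}\label{interp}
Let $1\le E\le B$ and $J=\lceil3B/E\rceil$. The functions $y^eu(y)^j$, with $0\le e<E$ and $0\le j\le4J$, span $\C[[y]]/(y^B)$.
\end{lem}

\begin{proof}
For $E=1$ this holds because $u-u(0)$ is a local coordinate. Let $E\ge2$. For $F\in\C[y,U]$, write $\operatorname{ord}F$ for the order of $F(y,u(y))$ at $y=0$.

\emph{A first polynomial.} Since $\lfloor E/2\rfloor\ge E/3$, we have $(\lfloor E/2\rfloor+1)(J+1)>B+J$. So there is $F\ne0$ with
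$$\deg_yF\le E/2,\qquad\deg_UF\le J,\qquad\operatorname{ord}F\ge B+J.$$
Discard the irreducible factors of $F$ that do not vanish at $(0,u(0))$. We may then write $F=y^aF_1\cdots F_p$, where the $F_i$ are irreducible, not necessarily distinct, and involve $U$. We have $p\le J$, and $p\ge1$ because $a\le E/2<B$.

\emph{A second polynomial, coprime to the first.} Put
$$F_i^*=(\partial_yF_i)^2-S(U)\,(\partial_UF_i)^2 .$$
Along $U=u(y)$, this is a holomorphic multiple of $\frac{d}{dy}F_i(y,u(y))$. Hence $\operatorname{ord}F_i^*\ge\operatorname{ord}F_i-1$.

We claim that $F_i$ does not divide $F_i^*$. Otherwise an algebraic function $v$ with $F_i(y,v(y))=0$ would satisfy $v'^2=S(v)$. The nonconstant solutions of this equation are translates of $\wp$, which are not algebraic. If $v$ were constant, $F_i$ would be proportional to $U-u(0)$, and we would get $S(u(0))=0$. This proves the claim.

It follows that, for all but finitely many $\lambda\in\C$, no $F_{i'}$ divides any $F_i^*+\lambda F_i$. For such a $\lambda$, the polynomial $\tilde F=y^a\prod_i(F_i^*+\lambda F_i)$ is coprime to $F$ in $\C(y)[U]$, and
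$$\deg_y\tilde F\le E,\qquad\deg_U\tilde F\le3J,\qquad\operatorname{ord}\tilde F\ge\operatorname{ord}F-p\ge B .$$

\emph{Conclusion.} By B\'ezout's identity, those $U^jF$ and $U^j\tilde F$ whose degree in $U$ is at most $4J$ span $\C(y)[U]_{\le4J}$ over $\C(y)$. So this space has a basis $G_0,\dots,G_{4J}\in\C[y,U]$ with $\operatorname{ord}G_j\ge B$ and $e_j:=\deg_yG_j\le E$. Choose such a basis with $\sum e_j$ minimal.

The leading coefficients in $y$ of the $G_j$ are then linearly independent over $\C$. Indeed, given a relation with coefficients $\lambda_j$, choose $j_0$ with $\lambda_{j_0}\ne0$ and $e_{j_0}$ maximal. Replacing $G_{j_0}$ by $\sum_j\lambda_jy^{e_{j_0}-e_j}G_j$ would lower $\sum e_j$.

These leading coefficients therefore form a basis of $\C[U]_{\le4J}$. Subtracting a combination of the $y^{E-e_j}G_j$, we see that each $y^Eu^i$ with $i\le4J$ lies, modulo $y^B$, in the span of the functions in the statement. This span is thus stable under multiplication by $y$. It contains $1$, so it is all of $\C[[y]]/(y^B)$.
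\end{proof}

\subsection{Proof of Lemma~\ref{key}}

Here the implied constants depend only on $q,B,E$. Put $\gamma=E/(100B)$ and fix $0\le a<B$. We first construct numbers $\omega_e(m)$, for $0\le e<E$ and $m\in\Z$, such that
\begin{equation}\label{decay}
|\omega_e(m)|\ll Q^{-\gamma m^2}
\end{equation}
and, for all $\nu\in\Z$ and all $f\in\C[z]$ of degree less than $B$,
\begin{equation}\label{dual}
\sum_{e<E}\sum_{m\in\Z}\omega_e(m)\,f^{(e)}(m)\,q^{\nu m}=\begin{cases}[z^a]f&\text{if }\nu=0,\\0&\text{if }\nu\ne0.\end{cases}
\end{equation}

\medskip
\emph{Construction.} The function $\vartheta(x)=\sum_{n\in\Z}(-1)^nq^{n(n-1)/2}x^n$ satisfies $\vartheta(qx)=-x^{-1}\vartheta(x)$. By the Jacobi triple product, its zeros are exactly the points of $q^\Z$. The function $u(\log x)$ is meromorphic on $\C^*$ and invariant under $x\mapsto qx$. Its poles are double and lie at the zeros of $\vartheta(\ii x)$.

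Let $J$ be as in Lemma~\ref{interp}. For $|\alpha|=Q^{1/2}$, the function $T_\alpha(x)=\vartheta(\alpha x)\vartheta(\ii x)^{8J}$ does not vanish at $x=1$. By that lemma there are polynomials $p_{\alpha,e}$ of degree at most $4J$ such that the functions
$$\Theta_{\alpha,e}(x)=T_\alpha(x)\,p_{\alpha,e}\bigl(u(\log x)\bigr)$$
satisfy
\begin{equation}\label{jet}
\sum_{e<E}y^e\,\Theta_{\alpha,e}(\exp y)\equiv\frac{y^a}{a!}\pmod{y^B}.
\end{equation}
Using a fixed linear right inverse of the surjection in the lemma, we may take $p_{\alpha,e}$ continuous in $\alpha$.

Each $\Theta_{\alpha,e}$ is holomorphic on $\C^*$. With $P=8J+1\le33B/E$, it satisfies
\begin{equation}\label{quasi}
\Theta_{\alpha,e}(qx)=-\alpha^{-1}x^{-P}\,\Theta_{\alpha,e}(x).
\end{equation}
So its Laurent coefficient of index $m+P$ is $-\alpha q^m$ times that of index $m$. The coefficient of index $m$ is therefore at most $Q^{-m^2/(2P)+O(1+|m|)}$, uniformly in $\alpha$.

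Let $\Omega_e(x)=\sum_m\omega_e(m)x^m$ be the mean of $\Theta_{\alpha,e}(x)$ over the circle $|\alpha|=Q^{1/2}$. Since $1/(2P)>\gamma$, the bound \eqref{decay} holds.

By \eqref{quasi}, $\Theta_{\alpha,e}(q^\nu x)$ equals $\alpha^{-\nu}\Theta_{\alpha,e}(x)$ times a monomial that does not depend on $\alpha$ or $e$. The mean of $\alpha^{-\nu}$ is zero for $\nu\ne0$. So \eqref{jet} shows that, modulo $y^B$, the sum $\sum_ey^e\Omega_e(q^\nu\exp y)$ is $y^a/a!$ if $\nu=0$ and $0$ otherwise. Differentiate $r<B$ times at $y=0$, and use
$$\Bigl[\frac{d^r}{dy^r}\,y^e\exp(my)\Bigr]_{y=0}=\Bigl[\frac{d^e}{dz^e}\,z^r\Bigr]_{z=m}.$$
This gives \eqref{dual} for $f=z^r$, hence for all $f$.

\medskip
\emph{Truncation.} For $\nu\ge0$, let $R_\nu(f)$ be the difference between the two sides of \eqref{dual} when the sum is restricted to $|m|\le L$. We claim that
\begin{equation}\label{error}
|R_\nu(f)|\ll\|f\|\,Q^{\nu L-\gamma L^2/3}.
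\end{equation}

If $\nu\le\gamma L/2$, then $-R_\nu(f)$ is the sum over $|m|>L$. There $\gamma m^2+\nu m\ge\gamma m^2/2$, so \eqref{error} follows from \eqref{decay}.

If $\nu>\gamma L/2$, then $R_\nu(f)$ is the sum over $|m|\le L$. There
$$\gamma m^2+\nu(m+L)\ge\gamma m^2+\frac{\gamma L(m+L)}{2}\ge\frac{\gamma m^2}{2}+\frac{3\gamma L^2}{8},$$
and \eqref{error} follows again.

Summing over $\nu$ with $f=f_\nu$, we obtain
$$[z^a]f_0=\sum_{e<E}\sum_{|m|\le L}\omega_e(m)\sum_{\nu\ge0}f_\nu^{(e)}(m)\,q^{\nu m}+O\bigl(Q^{-\gamma L^2/3}\,\Sigma\bigr).$$
Since $\sum_{e,m}|\omega_e(m)|\ll1$, summing the moduli over $0\le a<B$ proves the lemma.\qed

\end{document}
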